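\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Condition}[Theorem]{Condition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\frk}{frk}
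\DeclareMathOperator{\eHK}{e_{HK}}
\DeclareMathOperator{\s}{s}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cC}{\mathscr{C}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title{Second coefficients of global F-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The global Hilbert-Kunz multiplicity and the global F-signature of an F-finite domain $R$ are the leading coefficients of the number of generators and of the free rank of $F^e_*R$. For $R$ regular in codimension one, we show that the first function has a second coefficient, and that the second function has one when $R$ is essentially of finite type over a field. We compute both coefficients from the localizations of $R$. The statement on free ranks is new even for local rings, and answers a question of Polstra and Tucker for the local rings of normal varieties.
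\end{abstract}

\maketitle

\section{Introduction}

All rings in this article are commutative, Noetherian, and of prime characteristic $p$, and $q$ always stands for $p^e$. For an $R$-module $M$, we write $F^e_*M$ for its restriction of scalars along the $e$th power of Frobenius. Assume that $R$ is an F-finite domain, so that $F^e_*R$ is finitely generated, and define $\gamma=\gamma(R)$ by letting $q^\gamma$ be the rank of $F^e_*R$. One has $\gamma\geq\dim(R)$, with equality for affine domains over a perfect field. We study the least number of generators $\mu(F^e_*R)$ and the largest rank $\frk(F^e_*R)$ of a free direct summand.

\begin{Definition}[\cite{DSPY}]
The \emph{global Hilbert-Kunz multiplicity} and the \emph{global F-signature} of a finitely generated $R$-module $M$ are
\[
\eHK(M)=\lim_{e\to\infty}\mu(F^e_*M)/q^\gamma
\qquad\text{and}\qquad
\s(M)=\lim_{e\to\infty}\frk(F^e_*M)/q^\gamma.
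\]
\end{Definition}

For local rings these limits exist by work of Monsky \cite{Monsky} and Tucker \cite{Tucker}. The main theorems of De Stefani, Polstra, and Yao \cite{DSPY} remove the local hypothesis. They give
\begin{equation}\label{first order}
\mu(F^e_*R)=\eHK(R)q^\gamma+O(q^{\gamma-1}),\qquad
\frk(F^e_*R)=\s(R)q^\gamma+O(q^{\gamma-1}),
\end{equation}
together with $\eHK(R)=\max_P\eHK(R_P)$ and $\s(R)=\min_P\s(R_P)$. Later work has treated other invariants \cite{DSPY2,SmirnovTucker} and has extended the underlying uniform bounds to more rings \cite{LyuMeng}. Those results concern leading coefficients. Our purpose is to determine the next term in both formulas of \eqref{first order}.

Huneke, McDermott, and Monsky \cite{HMM} found a second coefficient for the Hilbert-Kunz function of a normal local ring. Normality was weakened to regularity in codimension one by Hochster and Yao \cite{HochsterYao} and by Chan and Kurano \cite{ChanKurano}. These theorems treat one prime at a time, and this does not control $\mu(F^e_*R)$, since the prime at which $F^e_*R$ needs the most generators may move with $e$. Our first result is uniform and global.

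\begin{Theoremx}\label{Thm A}
Let $R$ be an F-finite domain which is regular in codimension one, with $\gamma\geq2$.
\begin{enumerate}
\item (Theorem~\ref{HK uniform}) There are real numbers $\beta(R_P)$ and a constant $C$ such that, for all $e\geq1$ and all $P\in\Spec(R)$,
\[
\left|\mu(F^e_*R_P)-\eHK(R_P)q^\gamma-\beta(R_P)q^{\gamma-1}\right|\leq Cq^{\gamma-2}.
\]
\item (Theorem~\ref{HK global}) With $\beta(R)=\max\{\beta(R_P)\mid \eHK(R_P)=\eHK(R)\}$, we have
\[
\mu(F^e_*R)=\eHK(R)q^\gamma+\beta(R)q^{\gamma-1}+O(q^{\gamma-2}).
\]
\end{enumerate}
\end{Theoremx}

Much less is known about free ranks. Polstra and Tucker asked whether $\frk(F^e_*R)$ has a second coefficient when $R$ is a normal local ring \cite[Question~7.4]{PolstraTucker}. By \cite{HMM}, the answer is yes whenever this function is a difference of two Hilbert-Kunz functions. That covers rings which are $\QQ$-Gorenstein on the punctured spectrum and affine semigroup rings; see the introduction of \cite{CaminataDeStefani}, where quotient singularities are also treated. To our knowledge the question has otherwise remained open. Our main result settles it at every point of every normal variety over an F-finite field, with no hypothesis on the canonical divisor, the dimension, or the characteristic.

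\begin{Theoremx}\label{Thm B}
Let $R$ be a domain which is regular in codimension one and essentially of finite type over an F-finite field, with $\gamma\geq2$.
\begin{enumerate}
\item (Theorem~\ref{Fsig uniform}) There are real numbers $\sigma(R_P)$ and a constant $C$ such that, for all $e\geq1$ and all $P\in\Spec(R)$,
\[
\left|\frk(F^e_*R_P)-\s(R_P)q^\gamma-\sigma(R_P)q^{\gamma-1}\right|\leq Cq^{\gamma-2}.
\]
\item (Theorem~\ref{Fsig global}) With $\sigma(R)=\min\{\sigma(R_P)\mid \s(R_P)=\s(R)\}$, we have
\[
\frk(F^e_*R)=\s(R)q^\gamma+\sigma(R)q^{\gamma-1}+O(q^{\gamma-2}).
\]
\end{enumerate}
\end{Theoremx}

Both theorems are proved for finitely generated torsion-free modules. Their error terms are optimal, and a third coefficient need not exist (Example~\ref{Veronese}). Theorem~\ref{Thm B} also holds for every F-finite normal $\QQ$-Gorenstein domain, where we show that $\beta(R)=\sigma(R)=0$. We do not prove Theorem~\ref{Thm B} for arbitrary F-finite normal domains; see Question~\ref{Open}.

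The difficulty in Theorem~\ref{Thm B} is that the splittings of $F^e_*R$ lie in the module $R((1-q)K_R)$, which changes with $e$. We control these modules without assuming that the anticanonical algebra is finitely generated.

\begin{Theoremx}\label{Thm C}
Let $k$ be an F-finite field.
\begin{enumerate}
\item (Theorem~\ref{Linear degree}) If $A$ is a strongly F-regular domain of finite type over $k$ and $E$ is an effective Weil divisor, then the ideals $A(-nE)$ are generated by polynomials of degree $O(n)$ in fixed algebra generators of $A$.
\item (Corollary~\ref{Spread}) If $R$ is a strongly F-regular local ring of dimension $d\geq2$, essentially of finite type over $k$, then $\mu(R(nD))=O(n^{d-2})$ for every Weil divisor $D$.
\end{enumerate}
\end{Theoremx}

For comparison, Katzman, Schwede, Singh, and Zhang obtained linear degree bounds for the generators of $\Hom_R(F^e_*R,R)$ when $R$ is graded with finitely generated anticanonical algebra \cite[Theorem~6.4]{KSSZ}. Monta\~no \cite{Montano} recently bounded the number of generators of symbolic powers by a polynomial, in any ring essentially of finite type over a field. In our narrower setting, part (2) gives the optimal exponent. The projective analogue of part (1) fails on general normal varieties \cite{Weil}.

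Section~\ref{Background} fixes notation and states the results that we quote. Section~\ref{Criterion} reduces the existence of a uniform second coefficient to one estimate on Koszul homology. We verify this estimate for Hilbert-Kunz functions in Section~\ref{HK}. Theorem~\ref{Thm C} is proved in Section~\ref{Divisorial}, and is applied to the F-signature in Section~\ref{Fsig}, which ends with examples.

\section{Background}\label{Background}

From now on $R$ is an F-finite domain and $\gamma=\gamma(R)$. Length is denoted by $\lambda$. The unit ideal has infinite height.

\subsection{F-finite rings}
For $P\in\Spec(R)$ let $\kappa(P)$ be the residue field at $P$. By Kunz \cite[Proposition~2.3, Theorem~2.5]{Kunz}, the ring $R$ is excellent and $\gamma(R/P)=\gamma-\height(P)$. In particular, $R$ has finite dimension and its singular locus is closed. Note also that $\gamma(R_P)=\gamma$.

\begin{Definition}
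A real-valued function $f(e,P)$ of $e\geq1$ and $P\in\Spec(R)$ is \emph{negligible} if there is a constant $C$, independent of $e$ and $P$, with $|f(e,P)|\leq Cq^{\gamma-2}$.
\end{Definition}

The next lemma is a case of the uniform bound on Frobenius Betti numbers in \cite[Section~3]{DSPY2}.

\begin{Lemma}\label{Betti}
Let $M$ be a finitely generated $R$-module with $\height(\Ann M)\geq2$. For each $i\geq0$, the function $\lambda(\Tor_i^{R_P}(\kappa(P),F^e_*M_P))$ is negligible. In particular, $\mu(F^e_*M_P)$ is negligible.
\end{Lemma}

\begin{proof}
A prime filtration reduces us to $M=R/Q$ with $\height(Q)\geq2$. By \cite[Lemma~2.2]{Polstra}, there are a finite set $\mathcal S$ of primes and a constant $C$ such that every $F^e_*(R/Q)$ has a filtration with at most $Cq^{\gamma(R/Q)}\leq Cq^{\gamma-2}$ factors, each of the form $R/Q'$ with $Q'\in\mathcal S$. The length of $\Tor_i^{R_P}(\kappa(P),(R/Q')_P)$ is at most the rank of the $i$th term of a fixed resolution of $R/Q'$ by finite free $R$-modules. This bound does not depend on $P$.
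\end{proof}

\subsection{Generators and free summands}\label{Functors}
For a finitely generated $R$-module $M$, set
\[
\mu_e(M,P)=\mu_{R_P}(F^e_*M_P),\qquad a_e(M,P)=\frk_{R_P}(F^e_*M_P).
\]
Generating sets and surjections onto free modules spread out from $P$ to a neighborhood. So, for fixed $e$, the first function is upper semi-continuous in $P$ and the second is lower semi-continuous. Both are bounded.

For an $R_P$-module $L$ of finite length, put $\lambda_e(L)=\lambda_{R_P}(F^e_*L)$. Following \cite{AberbachEnescu}, let
\[
I_e(M_P)=\{m\in M_P\mid \varphi(F^e_*m)\in PR_P\text{ for all }\varphi\in\Hom_{R_P}(F^e_*M_P,R_P)\}.
\]
This is a submodule containing $P^{[q]}M_P$, and any linear map $M_P\to M'_P$ sends $I_e(M_P)$ into $I_e(M'_P)$. Thus, for each $(e,P)$,
\[
T^\mu(M)=M_P/P^{[q]}M_P\qquad\text{and}\qquad T^a(M)=M_P/I_e(M_P)
\]
are $R$-linear functors to $R_P$-modules of finite length, and both preserve surjections. We suppress $(e,P)$ from the notation. We have
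\[
\lambda_e(T^\mu(M))=\mu_e(M,P),\qquad \lambda_e(T^a(M))=a_e(M,P).
\]
For the second equality, write $F^e_*M_P=G\oplus N$ with $G$ free and $N$ without free summands, and observe that $F^e_*I_e(M_P)=PG\oplus N$.

\subsection{Strong F-regularity}\label{SFR}
Let $\cC_e=\cC_e(R)$ be the set of additive maps $\varphi\colon R\to R$ with $\varphi(r^qs)=r\varphi(s)$ for all $r,s$. We make it an $R$-module by premultiplication: $(r\cdot\varphi)(s)=\varphi(rs)$. With this convention $F^e_*\cC_e=\Hom_R(F^e_*R,R)$, and $\cC_e$ commutes with localization.

The domain $R$ is \emph{strongly F-regular} if for each $c\neq0$ there are $e\geq1$ and $\varphi\in\cC_e$ with $\varphi(c)=1$.

\begin{Theorem}[{\cite[Theorems~3.1 and~3.3]{HH}}]\label{HH}
Strong F-regularity is a local property, it implies normality, and it defines an open subset of $\Spec(R)$. If $c\neq0$, the ring $R_c$ is regular, and $\varphi(c)=1$ for some $e\geq1$ and $\varphi\in\cC_e$, then $R$ is strongly F-regular.
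\end{Theorem}

If $R$ is normal and $D$ is a Weil divisor, then $R(D)$ is the module of rational functions $f$ with $\operatorname{div}(f)+D\geq0$, together with $0$. Let $\omega=R(K_R)$ be a canonical module. When $R$ is local, or of finite type over an F-finite field with its usual canonical module, duality for the Frobenius map gives
\begin{equation}\label{duality}
\Hom_R(F^e_*R,\omega)\cong F^e_*\omega
\qquad\text{and}\qquad
\cC_e\cong R((1-q)K_R).
\end{equation}
See \cite[Section~4]{BlickleSchwede}. We call $R$ \emph{$\QQ$-Gorenstein} if a positive multiple of $K_R$ is Cartier.

\subsection{Local to global bounds}
As in \cite{DSPY}, the passage from the rings $R_P$ to $R$ rests on two classical theorems.

\begin{Theorem}[Forster \cite{Forster}, Swan \cite{Swan}, Stafford \cite{Stafford}]\label{Basic}
Let $N$ be a finitely generated $R$-module and $d=\dim(R)$.
\begin{enumerate}
\item We have $0\leq\mu(N)-\max_P\mu(N_P)\leq d$.
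\item If $\frk(N_P)>d$ for all $P$, then $N$ has a nonzero free summand. Consequently, $0\leq\min_P\frk(N_P)-\frk(N)\leq d$.
\end{enumerate}
\end{Theorem}

The last inequality follows by applying the preceding statement to a complement of a free summand of maximal rank.

\section{A criterion for uniform second coefficients}\label{Criterion}

In this section $T$ is either $T^\mu$ or $T^a$, and $t_e(M,P)=\lambda_e(T(M))$. We write $t(M)$ for this function of $(e,P)$. By Subsection~\ref{Functors},
\begin{equation}\label{shift}
t_e(F_*M,P)=t_{e+1}(M,P).
\end{equation}
The plan, which is that of \cite{HMM}, is to show that up to a small error $t(M)$ depends only on the rank and the divisor class of $M$. The functor $T^a$ is not right exact, so we use null-homotopies where \cite{HMM} uses long exact sequences of Tor.

Call a pair $x,y\in R$ \emph{admissible} if $\height(x,y)\geq2$. By prime avoidance, every ideal of height at least two contains an admissible pair. Given such a pair and an $R_P$-module $L$ of finite length, let $h_i(L)=\lambda_e(H_i(x,y;L))$, where $H_i$ denotes Koszul homology. Thus $h_0$ measures $L/(x,y)L$ and $h_2$ measures $0:_L(x,y)$. The complex $0\to L\to L^2\to L\to0$ has Euler characteristic zero, so
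\begin{equation}\label{Euler}
h_1(L)=h_0(L)+h_2(L).
\end{equation}

\begin{Condition}
We say that $T$ satisfies condition $(K)$ if $h_1(T(R))$ is negligible for every admissible pair. The constant may depend on the pair.
\end{Condition}

\begin{Lemma}\label{Kernel}
Let $f\colon L\to L'$ be a map of $R_P$-modules of finite length, and let $H$ be a quotient of $\ker f$ which is killed by $x$ and $y$. Then $\lambda_e(H)\leq h_1(L)+h_1(L')$.
\end{Lemma}

\begin{proof}
The sequence $H_2(x,y;\im f)\to H_1(x,y;\ker f)\to H_1(x,y;L)$ is exact, and its first term is contained in $H_2(x,y;L')$. Using \eqref{Euler} twice, we get
\[
\lambda_e(H)\leq h_0(\ker f)\leq h_1(\ker f)\leq h_1(L)+h_2(L')\leq h_1(L)+h_1(L').\qedhere
\]
\end{proof}

\begin{Lemma}\label{Modules}
Suppose that $R$ is regular in codimension one and $T$ satisfies $(K)$. If $M$ is finitely generated and torsion-free, then $h_1(T(M))$ is negligible for every admissible pair.
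\end{Lemma}

\begin{proof}
Choose a surjection $\pi\colon R^a\to M$ and a map $\iota\colon M\to R^b$ whose components generate $\Hom_R(M,R)$. Let $\fb$ be the ideal of those $r\in R$ for which $r\cdot\mathrm{id}_M$ factors through $\iota$. If $\height(Q)\leq1$, then $M_Q$ is free and $\iota_Q$ is a split injection, so $\fb\not\subseteq Q$. Hence $\height(\fb)\geq2$.

Let $H=\ker T(\iota)$. It is killed by $\fb$ because $T$ is $R$-linear. Since $T(\pi)$ is surjective, $H$ is a quotient of the kernel of $T(\iota\pi)\colon T(R)^a\to T(R)^b$. Lemma~\ref{Kernel}, applied to an admissible pair in $\fb$, shows that $\lambda_e(H)$ is negligible. Now, for an arbitrary admissible pair,
\[
h_0(T(M))\leq a\,h_0(T(R))\qquad\text{and}\qquad h_2(T(M))\leq\lambda_e(H)+b\,h_2(T(R)).
\]
We conclude by \eqref{Euler}.
\end{proof}

\begin{Lemma}\label{Additive}
Suppose that $R$ is regular in codimension one and $T$ satisfies $(K)$. Let
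\[
M_\bullet\colon\quad 0\to M'\to M\to M''\to0
\]
be a complex of finitely generated torsion-free modules which is exact at all primes of height at most one. Then $t(M)-t(M')-t(M'')$ is negligible.
\end{Lemma}

\begin{proof}
Let $\fb$ be the annihilator of the class of the identity in $H_0(\Hom_R(M_\bullet,M_\bullet))$. At a prime of height at most one, $M_\bullet$ is an exact sequence of free modules, so it is contractible. Hence $\height(\fb)\geq2$, and we may choose an admissible pair $x,y$ in $\fb$.

Multiplication by $x$ and multiplication by $y$ are null-homotopic on $M_\bullet$, and therefore on $T(M_\bullet)$. So $x$ and $y$ kill the homology of $T(M_\bullet)$. Each homology module is a quotient of the kernel of a differential, so its $\lambda_e$ is negligible by Lemmas~\ref{Kernel} and~\ref{Modules}. Take the Euler characteristic of $T(M_\bullet)$.
\end{proof}

The action of Frobenius on the Grothendieck group, which we use next, was brought to bear on second coefficients by Kurano \cite{Kurano}; see also \cite{ChanKurano}.

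\begin{Theorem}\label{Expansion}
Suppose that $R$ is regular in codimension one and $T$ satisfies $(K)$. For every finitely generated torsion-free $R$-module $M$, there are functions $f,g\colon\Spec(R)\to\RR$ such that $t_e(M,P)-f(P)q^\gamma-g(P)q^{\gamma-1}$ is negligible.
\end{Theorem}

\begin{proof}
Let $\mathcal F$ be the real vector space of functions of $(e,P)$ modulo the negligible ones. Let $\mathcal G$ be the Grothendieck group of finitely generated $R$-modules, modulo the classes $[R/Q]$ with $\height(Q)\geq2$.

For a finitely generated module $N$, choose an exact sequence $0\to Z\to G\to N\to0$ with $G$ finite free, and put $\chi(N)=t(G)-t(Z)\in\mathcal F$. This is independent of the choice by Schanuel's lemma, because $t$ is additive on direct sums. The horseshoe lemma, followed by Lemma~\ref{Additive} for the sequence of syzygies, shows that $\chi$ is additive on short exact sequences. Lemma~\ref{Additive} also gives $\chi(N)=t(N)$ for torsion-free $N$. Applied to $0\to Q\to R\to0\to0$, it gives $\chi(R/Q)=0$ when $\height(Q)\geq2$. We thus have a homomorphism $\chi\colon\mathcal G\to\mathcal F$.

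The functor $F_*$ is exact and preserves supports, so it acts on $\mathcal G$. The group $\mathcal G$ is generated by $[R]$ and the classes $[R/Q]$ with $\height(Q)=1$. For such $Q$, the $R/Q$-module $F_*(R/Q)$ has rank $p^{\gamma-1}$, so a prime filtration gives $F_*[R/Q]=p^{\gamma-1}[R/Q]$. Likewise, $F_*[R]-p^\gamma[R]$ is a sum of classes $[R/Q]$ with $\height(Q)=1$. Therefore
\[
(F_*-p^{\gamma-1})(F_*-p^\gamma)=0\quad\text{on }\mathcal G.
\]
Evaluate this on $[M]$ and apply $\chi$. Write $u_e=t_e(M,P)$. As $F_*M$ and $F^2_*M$ are torsion-free, \eqref{shift} shows that
\[
\epsilon_e=u_{e+2}-(p^\gamma+p^{\gamma-1})u_{e+1}+p^{2\gamma-1}u_e
\]
satisfies $|\epsilon_e|\leq Cq^{\gamma-2}$, with $C$ independent of $e$ and $P$.

For $\{i,j\}=\{\gamma-1,\gamma\}$, set $v^{(i)}_e=u_{e+1}-p^ju_e$. Then $v^{(i)}_{e+1}-p^iv^{(i)}_e=\epsilon_e$, so
\[
\left|\frac{v^{(i)}_{e+1}}{p^{(e+1)i}}-\frac{v^{(i)}_e}{p^{ei}}\right|\leq Cp^{-i}p^{e(\gamma-2-i)}.
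\]
Since $\gamma-2-i\leq-1$, summing a geometric series shows that $v_e^{(i)}/q^i$ has a limit $c_i(P)$, and that $|v^{(i)}_e-c_i(P)q^i|\leq2Cp^{-i}q^{\gamma-2}$. The theorem now follows from the identity
\[
(p^\gamma-p^{\gamma-1})u_e=v_e^{(\gamma)}-v_e^{(\gamma-1)}.\qedhere
\]
\end{proof}

A uniform expansion can be maximized over the spectrum one coefficient at a time.

\begin{Lemma}\label{Maximum}
Let $u_e\colon\Spec(R)\to\mathbb Z$, for $e\geq1$, be bounded upper semi-continuous functions. Suppose that $u_e(P)-f(P)q^\gamma-g(P)q^{\gamma-1}$ is negligible.
\begin{enumerate}
\item The function $f$ has a maximum $f_0$, and the restriction of $g$ to $Z=f^{-1}(f_0)$ has a maximum $g_0$. The set where $(f,g)=(f_0,g_0)$ contains a maximal ideal $\m$.
\item For $e\gg0$, every prime at which $u_e$ is maximal lies in $Z$.
\item We have $\max_Pu_e(P)=f_0q^\gamma+g_0q^{\gamma-1}+O(q^{\gamma-2})$.
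\end{enumerate}
\end{Lemma}

\begin{proof}
The cases $e=1,2$ show that $pf+g$ and $p^2f+g$ are bounded, so $f$ and $g$ are bounded. Hence $u_e/q^\gamma$ converges uniformly to $f$, and $f$ is upper semi-continuous. Let $f_0=\sup f$. The sets $\{f\geq f_0-1/n\}$ form a descending chain of nonempty closed subsets of a Noetherian space. They are thus eventually equal to their intersection $Z$. So $Z$ is closed and nonempty, and there is $\delta>0$ with $f\leq f_0-\delta$ outside $Z$.

On $Z$, the function $g$ is the uniform limit of the upper semi-continuous functions $(u_e-f_0q^\gamma)/q^{\gamma-1}$. By the same argument it attains its maximum on a nonempty closed subset of $Z$. This proves (1).

For a constant $C'$ and all $P\notin Z$, we have $u_e(\m)-u_e(P)\geq\delta q^\gamma-C'q^{\gamma-1}$, which gives (2). For $P\in Z$ we have $u_e(P)\leq f_0q^\gamma+g_0q^{\gamma-1}+Cq^{\gamma-2}$, while $u_e(\m)\geq f_0q^\gamma+g_0q^{\gamma-1}-Cq^{\gamma-2}$. This gives (3).
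\end{proof}

\section{The global Hilbert-Kunz function}\label{HK}

The following is a uniform version of the estimate on $\Tor_1$ in \cite[Section~1]{HMM}.

\begin{Proposition}\label{K for HK}
The functor $T^\mu$ satisfies condition $(K)$.
\end{Proposition}

\begin{proof}
Fix an admissible pair and let $J=(x,y)$, $S=R_P$, and $B=S/P^{[q]}S$. If $G_\bullet$ is a complex of free $S$-modules in non-negative degrees and $N$ is an $S$-module, the K\"unneth spectral sequence gives an exact sequence
\begin{equation}\label{Kunneth}
H_1(G_\bullet)\otimes_SN\to H_1(G_\bullet\otimes_SN)\to\Tor_1^S(H_0(G_\bullet),N)\to0.
\end{equation}
Taking $G_\bullet$ to be the Koszul complex on $x,y$ and $N=B$, we find
\[
h_1(B)\leq\mu_e(H_1(x,y;R),P)+\lambda_e(\Tor_1^S(S/JS,B)).
\]
The first summand is negligible by Lemma~\ref{Betti}, since $J$ kills $H_1(x,y;R)$.

For the second, take a resolution of $\kappa(P)$ by finite free $S$-modules, and let $G_\bullet$ be obtained by raising the entries of its matrices to the $q$th power. Then $H_0(G_\bullet)=B$, so by \eqref{Kunneth} the module $\Tor_1^S(B,S/JS)$ is a quotient of $H_1(G_\bullet\otimes_SS/JS)$. Moreover,
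\[
F^e_*H_1(G_\bullet\otimes_SS/JS)\cong\Tor_1^S(\kappa(P),F^e_*(R/J)_P).
\]
The length of this module is negligible by Lemma~\ref{Betti}.
\end{proof}

\begin{Theorem}\label{HK uniform}
Let $R$ be an F-finite domain, regular in codimension one, and let $M$ be a finitely generated torsion-free $R$-module. There are real numbers $\beta(M_P)$ and a constant $C$ such that, for all $e\geq1$ and $P\in\Spec(R)$,
\[
\left|\mu(F^e_*M_P)-\eHK(M_P)q^\gamma-\beta(M_P)q^{\gamma-1}\right|\leq Cq^{\gamma-2}.
\]
\end{Theorem}

\begin{proof}
Combine Proposition~\ref{K for HK} and Theorem~\ref{Expansion}. Dividing by $q^\gamma$ and letting $e\to\infty$ identifies $f(P)$ with $\eHK(M_P)$.
\end{proof}

\begin{Theorem}\label{HK global}
Let $R$ and $M$ be as in Theorem~\ref{HK uniform}, with $\gamma\geq2$. Then the maximum
\[
\beta(M)=\max\{\beta(M_P)\mid P\in\Spec(R),\ \eHK(M_P)=\eHK(M)\}
\]
exists and is attained at a maximal ideal, and
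\[
\mu(F^e_*M)=\eHK(M)q^\gamma+\beta(M)q^{\gamma-1}+O(q^{\gamma-2}).
\]
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{Maximum} to $u_e(P)=\mu_e(M,P)$. By Theorem~\ref{Basic}(1), the number $\mu(F^e_*M)$ differs from $\max_Pu_e(P)$ by at most $\dim(R)$, which is $O(q^{\gamma-2})$ since $\gamma\geq2$. Thus $\mu(F^e_*M)=f_0q^\gamma+g_0q^{\gamma-1}+O(q^{\gamma-2})$. It follows that $f_0=\eHK(M)$, and then $g_0=\beta(M)$.
\end{proof}

\section{Divisorial ideals of strongly F-regular algebras}\label{Divisorial}

In this section $k$ is a field with $[k:k^p]=p^\alpha<\infty$, and $A$ is a strongly F-regular domain of dimension $d$, generated as a $k$-algebra by $z_1,\dots,z_r$ with $r\geq1$. Thus $A$ is normal and $\gamma(A)=d+\alpha$. For a real number $m\geq0$, let $A_m$ be the $k$-span of the monomials in the $z_i$ of degree at most $m$. Let $\deg(a)$ be the least integer $m\geq0$ with $a\in A_m$. The affine Hilbert function satisfies $\dim_kA_m=O(m^d)$.

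Let $\mathcal B_e$ be the finite set of elements $\theta z_1^{i_1}\cdots z_r^{i_r}$, where $\theta$ runs through a basis of $k$ over $k^q$ and $0\leq i_1,\dots,i_r<q$. Then $\mathcal B_e\subseteq A_{rq}$. Dividing exponents by $q$ with remainder shows that
\begin{equation}\label{digits}
\text{each element of }A_m\text{ has the form }\sum_{u\in\mathcal B_e}f_u^q\,u\text{ with all }f_u\in A_{m/q}.
\end{equation}
Consequently, if $\psi\in\cC_e(A)$ and $B=\max\{\deg\psi(u)\mid u\in\mathcal B_e\}$, then $\psi(A_m)\subseteq A_{m/q+B}$. Iterating, for $e\geq1$ we obtain
\begin{equation}\label{gauge}
\psi^j(A_m)\subseteq A_{m/q^j+2B}\qquad\text{for all }j\geq1\text{ and }m\geq0.
\end{equation}
This contraction of degrees is well known; see \cite{BMS} and \cite[Section~4]{Blickle}.

The next proof adapts an idea of Popa and Schnell \cite{PopaSchnell}, who bound the least twist making a pluricanonical direct image globally generated by playing that twist against itself. Here a Frobenius splitting and \eqref{gauge} take the place of their vanishing theorem.

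\begin{Theorem}\label{Linear degree}
Let $E$ be an effective Weil divisor on $\Spec(A)$. There is a constant $C$ such that, for every $n\geq1$, the ideal $A(-nE)$ is generated by elements of $A_{Cn}$.
\end{Theorem}

\begin{proof}
Choose $0\neq c\in A(-E)$, then $e_0\geq1$ and $\psi\in\cC_{e_0}(A)$ with $\psi(c)=1$. Let $q_0=p^{e_0}$, and let $B$ be the constant of \eqref{gauge} for $\psi$. None of these depends on $n$.

Fix $n$ and put $\fa=A(-nE)$. Let $j\geq1$ be least with $q_0^{j-1}\geq n$, and set
\[
q_1=q_0^j,\qquad\varphi=\psi^j,\qquad b=c^{1+q_0+\cdots+q_0^{j-1}}.
\]
Then $q_1\leq q_0^2n$. The exponent of $c$ in $b$ lies between $n$ and $q_1$, so $b\in\fa$ and $\deg(b)\leq q_1\deg(c)$. Since $\psi(c^{1+q_0i})=c^i$ for all $i\geq0$, we have $\varphi(b)=1$.

Let $\ell\geq0$ be the least integer such that $\fa\cap A_\ell$ generates $\fa$. For $g\in\fa\cap A_\ell$, consider the ideal $\fb_g=\varphi(bg^{q_1-1}A)$. We claim that
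\[
g\in\fb_g\subseteq\fa.
\]
Indeed, $g=g\varphi(b)=\varphi(bg^{q_1})\in\fb_g$. For the inclusion, let $Q$ be a height one prime, and let $w$ generate the principal ideal $\fa A_Q$. Both $b$ and $g$ lie in $wA_Q$, so $bg^{q_1-1}\in w^{q_1}A_Q$. The extension of $\varphi$ to $A_Q$ maps $w^{q_1}A_Q$ into $wA_Q$. So $\fb_g\subseteq\fa A_Q$ for all such $Q$, and the claim follows because $\fa$ is divisorial.

By the claim, $\fa$ is the sum of the ideals $\fb_g$. By \eqref{digits}, the ideal $\fb_g$ is generated by the elements $\varphi(bg^{q_1-1}u)$ with $u\in\mathcal B_{je_0}$. By \eqref{gauge}, their degrees are at most
\[
\frac{q_1\deg(c)+(q_1-1)\ell+rq_1}{q_1}+2B=\Big(1-\frac1{q_1}\Big)\ell+C_0,
\]
where $C_0=\deg(c)+r+2B$. The minimality of $\ell$ forces $\ell\leq(1-1/q_1)\ell+C_0$. Hence $\ell\leq C_0q_1\leq C_0q_0^2\,n$.
\end{proof}

Counting dimensions, Theorem~\ref{Linear degree} gives $\mu(A(-nE))=O(n^d)$. Reflexivity allows us to gain two powers of $n$ modulo an admissible pair.

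\begin{Theorem}\label{Count}
Let $E$ be a Weil divisor on $\Spec(A)$, and write $N_n=A(-nE)$. Let $J=(x,y)$ be an ideal of height at least two. There is a constant $C$ such that, for all $n\geq1$ and $e\geq0$,
\[
\mu_A\big(F^e_*(N_n/JN_n)\big)\leq Cq^\alpha(n+q)^{d-2}.
\]
\end{Theorem}

\begin{proof}
We may assume $J\neq A$, so that $d\geq2$ and $x,y\neq0$. Adding a principal divisor to $E$, we may assume that $E$ is effective. Fix an integer $C_1\geq1$ as in Theorem~\ref{Linear degree}. Write $N=N_n$ and $m=C_1n+rq$, and let $U=N\cap A_m$.

If $g_1,g_2,\ldots\in A_{C_1n}$ generate $N$, then by \eqref{digits} the elements $F^e_*(ug_i)$ with $u\in\mathcal B_e$ generate $F^e_*N$. These lie in $F^e_*U$. Choose a $k$-subspace $V$ with $U=V\oplus(U\cap JN)$. Then the image of the $k$-vector space $F^e_*V$ generates $F^e_*(N/JN)$, so
\begin{equation}\label{mu V}
\mu_A\big(F^e_*(N/JN)\big)\leq q^\alpha\dim_kV.
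\end{equation}

Next, $y$ is a nonzerodivisor on $N/xN$. To see this, let $w\in N$ satisfy $yw\in xN$. A height one prime $Q$ omits $x$ or $y$, and in either case $w/x\in N_Q$. As $N$ is divisorial, $w/x\in N$.

We claim that the $k$-linear map
\[
\bigoplus_{0\leq i,j<m}V\longrightarrow A,\qquad(v_{ij})\longmapsto\sum_{i,j}x^iy^jv_{ij},
\]
is injective. Given a nonzero element of the kernel, let $(i,j)$ be lexicographically least with $v_{ij}\neq0$. Dividing the relation by $x^i$ gives $y^j(v_{ij}+yw)\in xN$ for some $w\in N$. By the previous paragraph $v_{ij}+yw\in xN$. So $v_{ij}\in V\cap JN=0$, a contradiction.

The image of this map lies in $A_{m(1+\deg(x)+\deg(y))}$. Therefore $m^2\dim_kV\leq C_2m^d$, with $C_2$ independent of $n$ and $e$. Since $m\leq(C_1+r)(n+q)$, the theorem follows from \eqref{mu V}.
\end{proof}

\begin{Corollary}\label{Spread}
Let $R$ be a strongly F-regular local ring of dimension $d\geq2$, essentially of finite type over an F-finite field. Then $\mu(R(nD))=O(n^{d-2})$ for every Weil divisor $D$.
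\end{Corollary}

\begin{proof}
Adjoin to the ground field lifts of a transcendence basis of the residue field. The new ground field is F-finite, and $R=A_\m$ for a domain $A$ of finite type over it and a maximal ideal $\m$. Then $\dim(A)=d$. By Theorem~\ref{HH} we may invert an element outside $\m$ and assume that $A$ is strongly F-regular. Extend $-D$ to a divisor $E$ on $\Spec(A)$ and choose an admissible pair in $\m$. Now apply Theorem~\ref{Count} with $e=0$, and Nakayama's lemma.
\end{proof}

\begin{Remark}
The exponent $d-2$ cannot be lowered. At the vertex of the cone over the Segre embedding of $\mathbb P^1\times\mathbb P^{d-2}$, with $d\geq3$, the divisorial module attached to $\mathcal O(0,n)$ needs $\binom{n+d-2}{d-2}$ generators.
\end{Remark}

\section{The global F-signature function}\label{Fsig}

\begin{Condition}
We say that the F-finite domain $R$ satisfies condition $(\ddagger)$ if one of the following holds:
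\begin{itemize}
\item $R$ is regular in codimension one and essentially of finite type over an F-finite field;
\item $R$ is normal and $\QQ$-Gorenstein.
\end{itemize}
\end{Condition}

The next lemma links condition $(K)$ to the modules studied in Section~\ref{Divisorial}.

\begin{Lemma}\label{Pairing}
Let $x,y$ be an admissible pair and $J=(x,y)$. For all $e\geq1$ and $P\in\Spec(R)$,
\[
h_2(T^a(R))\leq\mu_e(\cC_e/J\cC_e,P).
\]
\end{Lemma}

\begin{proof}
Write $S=R_P$, $I_e=I_e(S)$, and $L=(I_e:_SJ)/I_e$. The left side is $\lambda(F^e_*L)$. Consider the $S$-bilinear pairing
\[
F^e_*L\times F^e_*(\cC_e)_P\to\kappa(P),\qquad(F^e_*\overline r,F^e_*\varphi)\mapsto\varphi(r)\bmod PS.
\]
By the definition of $I_e$, it is well defined and has trivial kernel on the left. It vanishes on $F^e_*(J\cC_e)_P$, because $\varphi(xr),\varphi(yr)\in PS$ whenever $r\in I_e:_SJ$. So $F^e_*L$ embeds in $\Hom_S(F^e_*(\cC_e/J\cC_e)_P,\kappa(P))$, whose length is the right side.
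\end{proof}

\begin{Proposition}\label{K for Fsig}
If $R$ satisfies $(\ddagger)$, then $T^a$ satisfies condition $(K)$.
\end{Proposition}

\begin{proof}
Fix an admissible pair and let $J=(x,y)$. Since $T^a(R)$ is a quotient of $T^\mu(R)$, we have $h_0(T^a(R))\leq\mu_e(R/J,P)$. This is negligible by Lemma~\ref{Betti}. By \eqref{Euler}, it remains to bound $h_2(T^a(R))$.

Suppose first that $R$ is normal and $nK_R$ is Cartier for some $n\geq1$. By \eqref{duality}, each $(\cC_e)_P$ is isomorphic to $R(iK_R)_P$ for some $0\leq i<n$. We conclude by Lemma~\ref{Pairing} and by Lemma~\ref{Betti}, applied to the $n$ modules $R(iK_R)/JR(iK_R)$.

Now suppose that $R$ is regular in codimension one and essentially of finite type over an F-finite field $k$. We divide the primes $P$ into two classes.

\emph{Primes at which $R$ is not strongly F-regular.} Let $\fs$ be the radical ideal defining the singular locus, so that $\height(\fs)\geq2$. For each nonzero $c\in\fs$, the ring $(R_P)_c$ is regular. If $c\notin I_e(R_P)$, then some map in $\cC_e(R_P)$ sends $c$ to $1$, and $R_P$ is strongly F-regular by Theorem~\ref{HH}. Thus $\fs R_P\subseteq I_e(R_P)$ for all $e\geq1$, and
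\[
h_2(T^a(R))\leq\lambda_e(T^a(R))\leq\mu_e(R/\fs,P).
\]
By Lemma~\ref{Betti} this is at most $Cq^{\gamma-2}$, with $C$ independent of $e$ and $P$.

\emph{Primes at which $R$ is strongly F-regular.} Write $R$ as a localization of a finitely generated $k$-subalgebra $A_0$ containing $x$ and $y$, and view $\Spec(R)$ inside $\Spec(A_0)$. Only finitely many height one primes $Q$ of $A_0$ contain both $x$ and $y$. None of the corresponding sets $V(Q)$ meets $\Spec(R)$, because $\height(J)\geq2$. Remove these sets from the strongly F-regular locus of $A_0$. What remains is an open set containing all the primes under consideration.

Cover this open set by finitely many principal open subsets $\Spec(A)$ of $\Spec(A_0)$ contained in it. Each $A$ is a strongly F-regular domain of finite type over $k$, with $\gamma(A)=\gamma$ and $\height((x,y)A)\geq2$. By \eqref{duality}, $\cC_e(A)\cong A(-(q-1)K_A)$. Theorem~\ref{Count}, with $E=K_A$ and $n=q-1$, gives a constant $C_A$ such that
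\[
\mu_A\big(F^e_*(\cC_e(A)/(x,y)\cC_e(A))\big)\leq C_A\,q^{\gamma-2}\qquad\text{for all }e\geq1.
\]
The number of generators does not increase under localization. So Lemma~\ref{Pairing} gives $h_2(T^a(R))\leq C_Aq^{\gamma-2}$ at every prime of $R$ lying in $\Spec(A)$. Take the largest of the finitely many constants.
\end{proof}

\begin{Theorem}\label{Fsig uniform}
Let $R$ satisfy $(\ddagger)$, and let $M$ be a finitely generated torsion-free $R$-module. There are real numbers $\sigma(M_P)$ and a constant $C$ such that, for all $e\geq1$ and $P\in\Spec(R)$,
\[
\left|\frk(F^e_*M_P)-\s(M_P)q^\gamma-\sigma(M_P)q^{\gamma-1}\right|\leq Cq^{\gamma-2}.
\]
\end{Theorem}

\begin{proof}
Combine Proposition~\ref{K for Fsig} and Theorem~\ref{Expansion}. The leading coefficient is $\s(M_P)$ by definition.
\end{proof}

\begin{Theorem}\label{Fsig global}
Let $R$ and $M$ be as in Theorem~\ref{Fsig uniform}, with $\gamma\geq2$. Then the minimum
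\[
\sigma(M)=\min\{\sigma(M_P)\mid P\in\Spec(R),\ \s(M_P)=\s(M)\}
\]
exists and is attained at a maximal ideal, and
\[
\frk(F^e_*M)=\s(M)q^\gamma+\sigma(M)q^{\gamma-1}+O(q^{\gamma-2}).
\]
\end{Theorem}

\begin{proof}
Apply Lemma~\ref{Maximum} to $u_e(P)=-a_e(M,P)$. By Theorem~\ref{Basic}(2), the number $\frk(F^e_*M)$ differs from $-\max_Pu_e(P)$ by at most $\dim(R)$. Hence $\frk(F^e_*M)=-f_0q^\gamma-g_0q^{\gamma-1}+O(q^{\gamma-2})$, so that $-f_0=\s(M)$ and $-g_0=\sigma(M)$.
\end{proof}

Kurano \cite{Kurano} proved that the second Hilbert-Kunz coefficient of a $\QQ$-Gorenstein normal local ring vanishes. We obtain the following global form, for both invariants.

\begin{Corollary}
Let $R$ be an F-finite normal $\QQ$-Gorenstein domain with $\gamma\geq2$. Then
\[
\mu(F^e_*R)=\eHK(R)q^\gamma+O(q^{\gamma-2})\qquad\text{and}\qquad\frk(F^e_*R)=\s(R)q^\gamma+O(q^{\gamma-2}).
\]
\end{Corollary}

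\begin{proof}
By Theorems~\ref{HK global} and~\ref{Fsig global}, it suffices to show that the second coefficients vanish when $R$ is local. We use $\chi\colon\mathcal G\to\mathcal F$ from the proof of Theorem~\ref{Expansion}. For an effective divisor $D=\sum n_QV(Q)$, the class $[R]-[R(-D)]=\sum n_Q[R/Q]$ is additive in $D$, and it vanishes if $D$ is principal. Writing $\omega\cong R(-D)$, we see that $[R]-[\omega]$ is torsion in $\mathcal G$.

Choose an inclusion $R^{p^\gamma}\subseteq F_*R$. By \eqref{duality}, its $\omega$-dual is an inclusion $F_*\omega\subseteq\omega^{\oplus p^\gamma}$. The two cokernels have the same length at each height one prime, so
\[
F_*[R]-p^\gamma[R]=p^\gamma[\omega]-F_*[\omega].
\]
It follows that $F_*[R]-p^\gamma[R]$ is torsion, and hence is killed by $\chi$. Thus $t_{e+1}(R,P)-p^\gamma t_e(R,P)$ is negligible. By Theorem~\ref{Expansion} it equals $(p^{\gamma-1}-p^\gamma)g(P)q^{\gamma-1}+O(q^{\gamma-2})$, so $g(P)=0$.
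\end{proof}

We finish with two standard toric computations, which show that the shape of our theorems cannot be improved.

\begin{Example}
The coefficient $\sigma(R)$ can be nonzero, and it need not be the minimum of $\sigma(R_P)$ over all primes. Let $R=\FF_p[x_iy_j\mid 1\leq i\leq2,\ 1\leq j\leq3]$, so that $\gamma=4$, and let $\m$ be the homogeneous maximal ideal. Sort the monomials by their exponents modulo $q$. This decomposes $F^e_*R$ into rank one modules indexed by the integer tuples $(i_1,i_2,j_1,j_2,j_3)\in[0,q)^5$ with $i_1+i_2\equiv j_1+j_2+j_3\pmod q$. A summand is free at $\m$ exactly when the two sums are equal. By inclusion-exclusion,
\[
a_e(R,\m)=\binom{2q+2}{4}-5\binom{q+2}{4}=\frac{11q^4+6q^3+q^2+6q}{24}.
\]
At every other prime $R$ is regular, so $\s(R_P)=1$ and $\sigma(R_P)=0$. Therefore $\s(R)=11/24$ and $\sigma(R)=1/4$.
\end{Example}

\begin{Example}\label{Veronese}
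A third coefficient need not exist. Let $R$ be the localization of $\FF_2[x^3,x^2y,xy^2,y^3]$ at the origin, so that $\gamma=2$. For $w=0,1,2$, let $M_w$ be the $R$-module generated by the monomials of degree $w$. It needs $w+1$ generators. The module $F^e_*R$ has one summand $M_w$ for each integer pair $(i,j)\in[0,q)^2$, where $qw+i+j\equiv0\pmod3$. Counting pairs gives
\[
\big(\mu(F^e_*R),\ \frk(F^e_*R)\big)=
\begin{cases}
\big(2q^2-1,\ (q^2+2)/3\big)&\text{if $e$ is even},\\
\big(2q^2,\ (q^2-1)/3\big)&\text{if $e$ is odd}.
\end{cases}
\]
In both functions the term of order $q^{\gamma-2}$ oscillates.
\end{Example}

Free rank is unchanged by completion. So the local expansion of $\frk(F^e_*R)$ also holds for any F-finite local ring whose completion is that of a local ring satisfying $(\ddagger)$. For a general F-finite ring, however, we have no substitute for the finite-dimensional spaces $A_m$ of Section~\ref{Divisorial}. By Section~\ref{Criterion}, a positive answer to the following question would extend Theorem~\ref{Thm B} to all F-finite domains which are regular in codimension one.

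\begin{Question}\label{Open}
Let $R$ be an F-finite domain which is regular in codimension one. Does $T^a$ satisfy condition $(K)$?
\end{Question}

\end{document}
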